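# Wigner and Wishart Ensembles for general graphical models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakashima and Graczyk computed the limiting eigenvalue distributions of Wigner and Wishart matrices on growing daisy graphs. We remove the restriction on the graph. One explicit transform contains both of their formulas, allows an arbitrary graph of petals, and extends to all homogeneous graphs under a second moment assumption. On arbitrary graphs, decomposable or not, we prove a Marchenko–Pastur theorem for the $G$-Wishart law along every convergent graph sequence. For quasirandom graphs the limit is an explicit mixture of a Marchenko–Pastur law and a semicircle law with the same support.

## 1. Introduction

This paper carries the Wigner and Marchenko–Pastur theorems of Nakashima and Graczyk (2020) from daisy graphs to general graphical models.

A Gaussian graphical model with graph $G$ is parametrized by the cone $P_G$ of positive definite matrices vanishing at the non-edges of $G$ (Lauritzen, 1996). On homogeneous graphs, Wishart laws on $P_G$ come from the quadratic construction of Graczyk and Ishi (2014). On a non-decomposable graph, sums of rank-one matrices supported on cliques do not fill the cone (Agler et al., 1988). There one uses the $G$-Wishart law of Roverato (2002), the conjugate prior of the model, which exists on every graph.

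Nakashima and Graczyk treat daisy graphs, in which a complete core is joined to pairwise non-adjacent petals. They assume four moments and a two-parameter family of Wishart multiparameters. Their limits are given by a cubic equation (their Theorem 3.1) and by Lambert–Tsallis functions (their Theorem 4.8 and Corollary 4.14).

Our main results are the following.

- **Theorem 3.1** computes the effect of joining a core to an arbitrary graph of petals. It has both of their formulas as special cases. By Corollary 3.3, iterating it describes all homogeneous graphs with all multiparameters of total size $O(n)$.
- **Theorem 4.1** proves that the $G$-Wishart eigenvalue distribution converges along every convergent sequence of graphs, for all shape parameters $\delta_n\ge2$ such that $\delta_n/n$ has a limit in $[0,\infty]$. It also gives bounds on the extreme eigenvalues that hold for all graphs and are attained by complete graphs.
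- **Theorem 5.1** gives the density and support of the limit for quasirandom graphs, and hence for almost all graphs.

Triangular matrices were studied by Dykema and Haagerup (2004) and Cheliotis (2018), and matrices shaped like Young diagrams by Cunden, Ligabò and Monni (2023) and Bisi and Cunden (2024). Bisi, Cunden, Hartarsky and Wagner (2026) obtained a scalar equation for the dilations of any Young diagram. These shapes correspond to an empty base in Theorem 3.1, and we claim no novelty for that case. For independent entries, existence of the limit along convergent graph sequences is due to Zhu (2020).

All these works concern independent entries. A $G$-Wishart matrix on a non-decomposable graph has no such description, and the variance profile method does not give its limit (Remark 5.2). We know of no earlier limit theorem for its spectrum on general graphs. The nearest computation is the replica prediction of Maillard and Kunisky (2024) for random affine sections of the positive semidefinite cone.

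Section 3 uses the rank-one method of Marchenko and Pastur (1967). In Section 4 we adapt the Langevin approach to convex matrix models of Guionnet and Shlyakhtenko (2009) and Jekel (2020), using graph polynomials as in Male (2020). The boundary of the cone is handled by a new moment comparison with the complete graph, and by the symmetry argument of Klartag (2009) and Barthe and Cordero-Erausquin (2013).

We do not treat $0<\delta<2$, non-identity scale matrices, or sparse graphs on their own scale. For a general graph limit we give a convergent approximation scheme, not a closed formula.

## 2. Preliminaries

For a symmetric $n\times n$ matrix $X$ with eigenvalues $x_1,\dots,x_n$, put $\mu_X=\frac1n\sum_k\delta_{x_k}$ and $\tau(X)=\frac1n\operatorname{tr}X$. For random $X$, put $\|X\|_2=(\mathbb E\,\tau(X^2))^{1/2}$. The operator norm is $\|\cdot\|$.

We write $f[x,y]=(f(x)-f(y))/(x-y)$, with $f[x,x]=f'(x)$. The derivative $Df(X)$ of the matrix function $f$ is self-adjoint for the trace inner product, with eigenvalues $f[x_k,x_l]$, $k\le l$. If $f$ is linear plus $C_c^\infty$, Duhamel's formula gives $\|D^2f(X)[J,J]\|_{HS}\le C_f\|J\|_{HS}^2$. We use the Hoffman–Wielandt, rank and Azuma inequalities without further comment (see Anderson, Guionnet and Zeitouni, 2010).

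### 2.1. Graphical models and graph limits

Let $G$ be a graph on $\{1,\dots,n\}$, and let $A$ be its adjacency matrix with ones on the diagonal. The entrywise product $\mathsf PY=A\circ Y$ is the orthogonal projection of the symmetric matrices onto a subspace $\mathcal U_G$. The cone $P_G$ consists of the positive definite elements of $\mathcal U_G$.

For a finite graph $F$, let $t(F,G)$ be the probability that a uniformly random map $V(F)\to V(G)$ is a homomorphism. We write $G_n\to W$ if $t(F,G_n)\to t(F,W)$ for all $F$, where $W$ is a graphon. Convergence of graphons is defined in the same way. Every sequence of graphs has a convergent subsequence, and every graphon is a limit (Lovász, 2012).

A sequence is *quasirandom with density $p$* if it converges to the constant graphon $p$. The Erdős–Rényi graphs $G(n,p)$ are almost surely quasirandom.

### 2.2. Wigner and Wishart matrices

A Wigner matrix on $G$ is an element of $\mathcal U_G$ with i.i.d. centered entries of variance $1$ on the edges, and an independent i.i.d. diagonal with finite second moment.

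A graph is *homogeneous* if there is a rooted forest on its vertices such that two vertices are adjacent exactly when one is an ancestor of the other. Given $\underline k\in\mathbb Z_{\ge0}^n$, let $\xi$ have $k_j$ columns for each vertex $j$. These columns have i.i.d. centered entries of variance $1$ at $j$ and its ancestors, and zeros elsewhere. Then $\xi\xi^\top\in\overline{P_G}$ is the *quadratic Wishart matrix*.

For any $G$ and $\delta\ge2$, the *$G$-Wishart law* $\mathrm{Wis}_G(\delta)$ has density proportional to
$$(\det K)^{(\delta-2)/2}e^{-\operatorname{tr}K/2}\qquad(K\in P_G).$$
For the complete graph it is the Wishart law with $n+\delta-1$ degrees of freedom. If moreover $\delta/n\to\lambda$, then $\mu_{K/n}$ tends to the Marchenko–Pastur law $\mathrm{MP}_\lambda$, supported between
$$x_\pm(\lambda)=(\sqrt{1+\lambda}\pm1)^2 .$$
Its moments $c_j$ satisfy, for $j\ge0$,
$$c_{j+1}=\lambda c_j+\sum_{k=0}^jc_kc_{j-k},\qquad \lambda c_{-j-1}=c_{-j}+\sum_{k=1}^jc_{-k}c_{k-j-1},\tag{2.1}$$
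the second identity being for $\lambda>0$.

### 2.3. Log-concave measures

Let $\mathcal V$ be the set of smooth functions $v$ with $v'>0$ and $v(x)=x$ outside a compact set. Put $\alpha=\min v'$ and let $V'=v$. Let $\pi_{G,v}$ be the law on $\mathcal U_G$ with density proportional to $\exp(-\frac n2\operatorname{tr}V(X))$. Its potential has Hessian at least $n\alpha/2$.

Suppose that $X\in\mathcal U_G$ has a density proportional to $\exp(-\frac n2\operatorname{tr}V_0(X))$ whose square root is locally Lipschitz. The logarithmic Sobolev and Talagrand inequalities (Bakry, Gentil and Ledoux, 2014) give a coupling with $X'\sim\pi_{G,v}$ such that
$$\|X-X'\|_2\le\alpha^{-1}\|V_0'(X)-v(X)\|_2 .\tag{2.2}$$
This applies to $aK+bI$, $a>0$, when $K\sim\mathrm{Wis}_G(\delta)$ and $\delta\ge6$.

We also use Proposition 10 of Barthe and Klartag (2020). Let $\pi$ be a log-concave probability measure on $\mathbb R^d$. Let $\Theta$ be locally Lipschitz, with $\Theta,\partial_e\Theta\in L^2(\pi)$ and $\int\partial_e\Theta\,d\pi=0$ for each coordinate $e$. Then
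$$\operatorname{Var}\Theta\le\sum_e\|\partial_e\Theta\|_{H^{-1}}^2,\qquad \|g\|_{H^{-1}}=\sup\Big\{\int gu\,d\pi:\int|\nabla u|^2d\pi\le1\Big\},\tag{2.3}$$
where $u$ runs over locally Lipschitz functions in $L^2(\pi)$.

## 3. Wigner and Wishart Ensembles with a core

In this section we join a core of $a=O(n)$ vertices to a random *base* matrix $\xi_0$ with $O(n)$ rows. Fix integers $N_0\le N_1\le\dots\le N_a=O(n)$. For $j=1,\dots,a$ define $\xi_j$ in one of two ways.

- **Wishart case, $\beta=1$.** The base has $N_0$ columns. Append $N_j-N_{j-1}$ zero columns to $\xi_{j-1}$, and then one full row of new entries.
- **Wigner case, $\beta=2$.** The base is symmetric of size $N_0$. Append $N_j-N_{j-1}$ zero rows and columns to $\xi_{j-1}$, and then one full row and column of new entries, symmetrically.

The new entries are as in Section 2.2, with laws not depending on $n$, and are independent of the base. Put
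$$t_j=\frac{N_j-j}n,\qquad\rho_n=\frac1n\sum_{j=1}^a\delta_{t_j}.$$
Let $\nu_n[\xi]$ give mass $1/n$ to each eigenvalue of $\xi\xi^\top/n$. For a finite measure $\nu$ on $[0,\infty)$, with total mass $|\nu|$, put
$$\mathcal F_\nu(z)=z+\int\frac x{x-z}\,\nu(dx)\qquad(z<0).$$
This function increases from $-\infty$ to $\nu((0,\infty))$, and it determines $\nu$ on $(0,\infty)$.

**Theorem 3.1.** *Assume that $\nu_n[\xi_0]\to\nu$ weakly almost surely, that $\rho_n\to\rho\ne0$ weakly, and that the number of rows of $\xi_a$, divided by $n$, converges. If $\beta=2$, assume also that the eigenvalues of $\xi_0/\sqrt n$, each given mass $1/n$, converge almost surely to a symmetric measure. Put $t_*=\min\operatorname{supp}\rho$ and $I=\{\omega<0:\mathcal F_\nu(\omega)<t_*\}$. Then*
$$\Phi(\omega)=\omega\exp\Big(\beta\int\frac{\rho(dt)}{\mathcal F_\nu(\omega)-t}\Big)$$
*is an increasing bijection from $I$ onto $(-\infty,0)$. Almost surely, $\nu_n[\xi_a]$ converges weakly to a measure $\mu$ satisfying*
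$$\mathcal F_\mu(\Phi(\omega))=\mathcal F_\nu(\omega)+\beta|\rho|,\qquad \mu((0,\infty))=\beta|\rho|+\min\{\nu((0,\infty)),t_*\}.\tag{3.1}$$
*If $\beta=2$, the eigenvalues of $\xi_a/\sqrt n$ converge to the symmetric measure whose image under $x\mapsto x^2$ is $\mu$.*

*Proof.* Condition on the base. For $z<0$ let $(M_j,s)=(\xi_j^\top\xi_j/n,\,z)$ if $\beta=1$, and $(M_j,s)=(\xi_j/\sqrt n,\,i\sqrt{|z|})$ if $\beta=2$. Thus $s^\beta=z$. Put
$$F_j(z)=z+\tfrac1n\operatorname{tr}M_j(M_j-s)^{-1}.$$
The real part of $F_j$ is $\mathcal F_{\nu_n[\xi_j]}$. The first two derivatives of $F_j$ are uniformly bounded on compact subsets of $(-\infty,0)$.

Let $\tilde M$ be $M_{j-1}$ with the zeros of step $j$ appended. Its size is $L_j=N_j+(\beta-1)(j-1)$. Put $B=(\tilde M-s)^{-1}$, and let $r$ be the new row, with its diagonal entry $r_0$ set apart if $\beta=2$. The ratio $\Delta=\det(M_j-s)/\det(\tilde M-s)$ equals
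$$1+r^\top Br/n\quad(\beta=1),\qquad r_0/\sqrt n-s-r^\top Br/n\quad(\beta=2).$$
Moreover $n(F_j-F_{j-1})=\beta-1-s\,\partial_s\log\Delta$.

For deterministic $Y$ we have $\mathbb E|r^\top Yr-\operatorname{tr}Y|\le o(n)\|Y\|$. Indeed, the off-diagonal part has variance $O(n)\|Y\|^2$, and the diagonal part is handled by truncation. So $\Delta$ and $\partial_s\Delta$ are within $o(1)$ in $L^1$ of
$$\Delta_0=\pm(L_j/n-F_{j-1})/s$$
and $\partial_s\Delta_0$, respectively. Both $|\Delta|$ and $|\Delta_0|$ are at least $\min(1,|s|)$. Hence
$$F_j(z)-F_{j-1}(z)=\frac\beta n\Big(1+\frac{zF_{j-1}'(z)}{L_j/n-F_{j-1}(z)}\Big)+o(1/n)\tag{3.2}$$
in $L^1$, uniformly in $j$ and locally uniformly in $z$. The denominator has real part at least $|z|$.

Fix $\omega\in I$, put $\phi=\mathcal F_\nu(\omega)$, and take $0<2c<\min(|\omega|,t_*-\phi)$. We have $t_0\ge\phi+|\omega|-o(1)$ and $t_j\ge t_{j-1}-1/n$. If some $t_j$ were below $\phi+c$, then $\rho_n([\phi+c,\phi+2c])\ge c-1/n$, which is impossible for large $n$. Thus $t_j\ge\phi+c$ for all $j$. Define
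$$\omega_0=\omega,\qquad\omega_j=\omega_{j-1}\exp\Big(\frac{-\beta}{n(t_j-\phi)}\Big),\qquad\epsilon_j=F_j(\omega_j)-\phi-\frac{\beta j}n .$$
The $\omega_j$ stay in a compact subset of $(-\infty,0)$, and $\omega_a\to\Phi(\omega)$.

Apply (3.2) at $\omega_j$, where the denominator is $t_j-\phi-\epsilon_{j-1}+O(1/n)$. Taylor's formula for $F_{j-1}(\omega_j)-F_{j-1}(\omega_{j-1})$ cancels the leading term containing $F'_{j-1}$. We obtain
$$\mathbb E|\epsilon_j|\le(1+C/n)\,\mathbb E|\epsilon_{j-1}|+o(1/n).$$
Since $\epsilon_0\to0$, it follows that $\max_j\mathbb E|\epsilon_j|\to0$.

The lower bound on the denominator, at an index with $t_j\to t_*$, now gives $|\Phi(\omega)|\le t_*-\phi$. Also $|\Phi(\omega)|\le|\omega|$, so $\Phi$ tends to $0$ at the right end of $I$. It is strictly increasing, and $\Phi(\omega)=\omega+\beta|\rho|+o(1)$ at $-\infty$. This proves that $\Phi$ is a bijection.

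Therefore $F_a(z)$ converges in $L^1$ for each $z<0$. Changing one new row changes $F_a(z)$ by $O(1/n)$, so the convergence is almost sure. The limit is $z+o(1)$ at $-\infty$, so no mass escapes to infinity. The limit is real, which gives the symmetry when $\beta=2$. This proves the first identity in (3.1). The second follows by letting $\omega$ tend to the right end of $I$. ∎

**Example 3.2.** Take a daisy graph with $a$ core vertices and $b=n-a$ petals, where $a/n\to c\in(0,1]$. The petals form the base, and $\mathcal F_\nu(\omega)=\omega$.

For Wigner matrices $N_j=b$, so $\rho$ is Lebesgue measure on $[1-2c,1-c]$. Then
$$\Phi(\omega)=\omega\Big(\frac{\omega-1+2c}{\omega-1+c}\Big)^2 .$$
Here (3.1) is the cubic equation of Nakashima and Graczyk, and the atom at zero is $[1-2c]_+$.

For their Wishart matrices $N_j=(m_1+m_2)b+m_1j$. Put $\kappa=1/(1-m_1)$, $\gamma=1-(m_1+m_2(1-c))/c$ and $\omega=-c(\gamma+1/w)$. Then
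$$-\frac c{\Phi(\omega)}=\frac w{1+\gamma w}\Big(1+\frac w\kappa\Big)^\kappa ,$$
with $e^w$ as the last factor if $m_1=1$. So $w$ is their Lambert–Tsallis function at $-c/z$, where $z=\Phi(\omega)$. By (3.1), the Stieltjes transform $\int\mu(dx)/(x-z)$ equals
$$-1-\frac{c}{zw}-\frac{c\gamma+1-c}z ,$$
which is their Corollary 4.14. Their trapezoids correspond to an empty base with $N_j$ asymptotically affine in $j$.

One may also take $\xi_0=K^{1/2}$, with $K$ a $G$-Wishart matrix on an arbitrary graph of petals. Then $\nu$ is supplied by Theorem 4.1.

**Corollary 3.3.** *Let $G_n$ be homogeneous. Let $\xi$ be a Wigner matrix on $G_n$, or the matrix of the quadratic construction with $\sum k_j\le Cn$. Given $\varepsilon>0$, one can set at most $2\varepsilon n^2$ entries to zero so that the following holds. Every subsequence has a further subsequence along which $\nu_n[\xi]$ converges on $(0,\infty)$ to a measure computed from $0$ by sums and at most $2(C+1)/\varepsilon$ applications of (3.1).*

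*The deletion changes the mean of a $1$-Lipschitz function of the singular values of $\xi/\sqrt n$ by $O(\sqrt\varepsilon)$ in expectation. If the forests have boundedly many leaves, no deletion is needed and boundedly many applications suffice.*

*Proof.* Give vertex $j$ the weight $1+k_j$, with $k_j=0$ in the Wigner case. Call $j$ *light* if its subtree has weight at most $\varepsilon n$. Delete the entries in the light rows (Wishart case), or the entries with two light indices (Wigner case). This removes at most $2\varepsilon n^2$ entries, and Hoffman–Wielandt gives the error bound.

The other vertices form a forest with at most $(C+1)/\varepsilon$ leaves. It splits into at most $2(C+1)/\varepsilon$ unbranched paths. Each path is a core over the direct sum of the matrices below it, and the light vertices supply appended zeros. Pass to a subsequence on which the arrangement of the paths is fixed, and all relative sizes and measures $\rho_n$ converge. Paths with $o(n)$ vertices can be dropped by the rank inequality. Now apply Theorem 3.1 from the leaves upwards. With boundedly many leaves, the original forest already has boundedly many paths. ∎

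## 4. Wishart Ensembles on arbitrary graphs

We now make no structural assumption on the graph. The graph $G_n$ has $n$ vertices.

**Theorem 4.1.** *Let $G_n\to W$ and $K_n\sim\mathrm{Wis}_{G_n}(\delta_n)$, where $\delta_n\ge2$ and $\delta_n/n\to\lambda\in[0,\infty]$.*

*(i) If $\lambda<\infty$, then $\mu_{K_n/n}$ converges weakly almost surely to a probability measure $\mu_{W,\lambda}$. This measure depends only on $(W,\lambda)$, and it does so continuously.*

*(ii) If $\lambda<\infty$, then almost surely, for every $\varepsilon>0$ and all large $n$, all eigenvalues of $K_n/n$ lie in $[x_-(\lambda)-\varepsilon,\,x_+(\lambda)+\varepsilon]$. This does not require $G_n$ to converge.*

*(iii) If $\lambda=\infty$, the eigenvalue distribution of $(K_n-\delta_nI)/\sqrt{n\delta_n}$ converges weakly in probability. Its limit is that of $U_n/\sqrt n$, where $U_n$ is the Gaussian Wigner matrix on $G_n$.*

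**Remark 4.2.** Complete graphs show that the interval in (ii) cannot be shortened. For daisy graphs, the limit in (iii) is the Wigner law of Nakashima and Graczyk. The classical choice $\delta=3$ belongs to the case $\lambda=0$, where the boundary of the cone acts as a hard wall.

### 4.1. Comparison with the complete graph

**Proposition 4.3.** *Let $G$ be any graph, $K\sim\mathrm{Wis}_G(\delta)$, $X=K/n$, and let $m\ge1$ be an integer. Then*
$$\mathbb E\,\tau(X^m)\le\int x^m\,d\mathrm{MP}_{(\delta+2m)/n},\qquad \mathbb E\,\tau(X^{-m})\le\int x^{-m}\,d\mathrm{MP}_{(\delta-2m)/n},$$
*the second inequality being for $\delta>2m$.*

*Proof.* Let $K_{-i}$ be $K$ without row and column $i$. Write the off-diagonal part of column $i$ as $K_{-i}^{1/2}y$, and put $s=K_{ii}-|y|^2=1/(K^{-1})_{ii}$. Then
$$\det K=s\det K_{-i},\qquad\operatorname{tr}K=\operatorname{tr}K_{-i}+|y|^2+s .$$
Given $K_{-i}$, therefore, $s\sim\chi^2_\delta$, and $y$ is an independent standard Gaussian vector in a subspace $L_i\subset\mathbb R^{n-1}$. This decomposition is familiar from Gibbs sampling (cf. Wang, 2012).

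For functions on the full positive definite cone define, using all $n-1$ coordinates of $y$,
$$\mathcal L_i=\Delta_y-y\cdot\nabla_y+4s\partial_s^2+2(\delta-s)\partial_s,\qquad\Gamma_i(u)=|\nabla_yu|^2+4s(\partial_su)^2 .$$
Put $\mathcal L=\sum_i\mathcal L_i$ and $\Gamma=\sum_i\Gamma_i$. If $u$ is convex in $y$, its Laplacian along $L_i$ is at most $\Delta_yu$. If this holds for every $i$ and $\Psi\ge0$, conditional integration by parts and Cauchy–Schwarz give
$$\mathbb E[\Psi\,\mathcal Lu]\ge-\mathbb E\sqrt{\Gamma(\Psi)\Gamma(u)} .\tag{4.1}$$
In the uses below all terms are integrable and there is no boundary term at $s=0$. Indeed, $\operatorname{tr}K$ has all moments, and each $(K^{-1})_{ii}$ has all moments of order less than $\delta/2$.

For integer $\delta$, write $K=\xi\xi^\top$ with $\xi$ of size $n\times(n+\delta-1)$. Then $\mathcal L=\Delta_\xi-\xi\cdot\nabla_\xi$ and $\Gamma=|\nabla_\xi\cdot|^2$. For $u=\operatorname{tr}h(K)$ and $g(x)=xh'(x)$, the radial form of the Laplacian gives
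$$\tfrac12\mathcal Lu=(\delta-2)\operatorname{tr}h'(K)+\operatorname{tr}g'(K)+\sum_{k,l}g[x_k,x_l]-\operatorname{tr}g(K),\qquad\Gamma(u)=4\operatorname{tr}Kh'(K)^2,\tag{4.2}$$
where the $x_k$ are the eigenvalues of $K$. Both sides are affine in $\delta$, so (4.2) holds for real $\delta$.

Put $T_j=\operatorname{tr}K^j$. With index $i$ placed last,
$$K=BB^\top,\qquad B=\begin{pmatrix}K_{-i}^{1/2}&0\\y^\top&\sqrt s\end{pmatrix}.$$
Both $B$ and $B^{-1}$ are affine in $y$. For $j\ge1$, the function $T_{\pm j}$ is the $2j$-th power of a Schatten norm of $B^{\pm1}$, so it is convex in $y$. The function $\log\det K$ does not depend on $y$.

Let $j\ge0$ and $b_l\ge1$, with $j+1+\sum b_l\le m$. First take $h'(x)=x^j$ and $\Psi=\prod_lT_{b_l}$. We have
$$T_{2b-1}T_{2j+1}\le\|K\|^{b+j}T_bT_j\le T_b^2T_j^2 ,$$
so $\frac12\sqrt{\Gamma(\Psi)\Gamma(u)}\le2(\sum b_l)\Psi T_j$. Then (4.1) and (4.2) yield
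$$\mathbb E[\Psi T_{j+1}]\le(\delta+2m)\,\mathbb E[\Psi T_j]+\sum_{k=0}^j\mathbb E[\Psi T_kT_{j-k}].\tag{4.3}$$
Next take $h'(x)=-x^{-j-1}$ and $\Psi=\prod_lT_{-b_l}$. Now $T_{-2b-1}T_{-2j-1}\le T_{-b}^2T_{-j-1}^2$, and in the same way
$$(\delta-2m)\,\mathbb E[\Psi T_{-j-1}]\le\mathbb E[\Psi T_{-j}]+\sum_{k=1}^j\mathbb E[\Psi T_{-k}T_{k-j-1}].\tag{4.4}$$

Give $T_{\pm b}$ the weight $2b-1$ for $b\ge1$, and give $T_0=n$ the weight $0$. Each product on the right of (4.3) or (4.4) has smaller total weight than the product on the left, and its degree is no larger. Compare with (2.1). Induction on the weight gives
$$\mathbb E\prod_l\tau(X^{\pm b_l})\le\prod_lc_{\pm b_l}\qquad\Big(\sum b_l\le m\Big),$$
where the $c_j$ are the moments of $\mathrm{MP}_{(\delta\pm2m)/n}$. ∎

Taking $m=\lceil\sqrt n\,\rceil$, Markov's inequality and Borel–Cantelli prove Theorem 4.1(ii). The lower bound is trivial when $\lambda=0$. The same choice of $m$ shows that $\mathbb E\|K\|\le C_\Lambda n$ whenever $\delta\le\Lambda n$.

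### 4.2. Graph polynomials

Let $Z_1,Z_2,\dots$ be independent GOE matrices with off-diagonal variance $1/n$. A *graph polynomial* is an expression formed from $I$ and the $Z_k$ by real linear combinations, products and applications of $\mathsf P$. The expression itself does not depend on $n$ or $G$.

For a graph $F$ with two marked vertices, let $t_{ij}(F,G)$ be the homomorphism probability when these are sent to $i$ and $j$.

**Lemma 4.4.** *Let $Y$ be a symmetric graph polynomial. Uniformly in $G$ and $i\ne j$,*
$$\mathbb E\,\tau(Y^k)=\sum_Fc_F\,t(F,G)+O(1/n),\qquad n\,\mathbb EY_{ij}^2=\sum_Fc'_F\,t_{ij}(F,G)+O(1/n).$$
*The sums are finite, and their coefficients do not depend on $n$ or $G$. Moreover $\sum|c_F|\le C_Y^k$.*

*Proof.* An entry of a monomial with $m$ letters $Z$ is a sum over walks $i_0,\dots,i_m$. Each walk contributes a product of $m$ Gaussian entries, times factors $A_{i_ri_s}$ for a fixed set of pairs $(r,s)$.

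Both expectations are sums over closed walks. As in Wigner's moment argument, a contributing closed walk of length $m$ has at most $m/2+1$ vertices. Equality holds only if the walk traverses each edge of a tree twice, and there are at most $2^m$ such patterns. The other patterns contribute $O(1/n)$ after normalization. In the second expectation two vertices are fixed, which accounts for the factor $n$.

For each tree pattern, the factors $A_{i_ri_s}$ define a graph $F$ on the vertices of the tree. Loops and repeated edges can be dropped, because $A_{ii}=1$ and $A_{ij}^2=A_{ij}$. The pattern contributes $0$ or the corresponding density, up to $O(1/n)$. Finally, let $C_Y$ be the sum over the monomials of $Y$ of $2^m$ times the absolute value of the coefficient. ∎

**Proposition 4.5.** *Let $v\in\mathcal V$ and $\varepsilon>0$. There are a graph polynomial $Y$ with values in $\mathcal U_G$ and a coupling with $X\sim\pi_{G,v}$ such that*
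$$\limsup_n\sup_G\|X-Y\|_2\le\varepsilon .$$
*If $G_n\to W$, then $\mu_X$ converges weakly in probability to a law that depends continuously on $W$.*

*Proof.* Let $X_t$ be the stationary solution of
$$dX_t=-\mathsf Pv(X_t)\,dt+2n^{-1/2}\,\mathsf P\,dB_t,\tag{4.5}$$
where $B$ is Brownian motion for the trace inner product. Its law is $\pi_{G,v}$. Integration by parts gives $\mathbb E\,\tau(Xv(X))=2n^{-2}\dim\mathcal U_G\le2$. Hence $\|X_t\|_2\le C$, and $\|X_t-X_s\|_2\le C\sqrt{|t-s|}$ for $|t-s|\le1$.

Fix $h\le1/\max v'$, and write the noise increment on $[kh,(k+1)h]$ as $\sqrt{2h}\,\mathsf PZ_{k+1}$. Define
$$Y_0=0,\qquad Y_{k+1}=Y_k-h\,\mathsf Pv_k(Y_k)+\sqrt{2h}\,\mathsf PZ_{k+1}.$$
Here $v_k$ is a polynomial within $\sqrt h$ of $v$ on $[-C_{Y_k}-1,\,C_{Y_k}+1]$. By the moment bound in Lemma 4.4, the spectrum outside this interval contributes nothing in the limit. Thus
$$\limsup_n\sup_G\|v(Y_k)-v_k(Y_k)\|_2\le\sqrt h .$$

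On $\mathcal U_G$, the map $Y\mapsto\mathsf P(Y-hv(Y))$ is $(1-\alpha h)$-Lipschitz for the Hilbert–Schmidt norm. So $d_k=\limsup_n\sup_G\|X_{kh}-Y_k\|_2$ satisfies
$$d_{k+1}\le(1-\alpha h)d_k+Ch^{3/2}.$$
Take $h$ small and then $k$ large to obtain the first assertion.

By Lemma 4.4, $\mathbb E\mu_Y$ converges to a compactly supported law whose moments are continuous in $W$. For Lipschitz $f$, we have $|\mathbb E\tau f(X)-\mathbb E\tau f(Y)|\le\operatorname{Lip}(f)\|X-Y\|_2$. Hence $\mathbb E\tau f(X)$ converges, and its limit is a uniform limit of continuous functions of $W$. The laws $\mathbb E\mu_X$ are tight, and the Poincaré inequality gives $\operatorname{Var}\tau f(X)=O(n^{-2})$. ∎

### 4.3. Dependence on the shape parameter

Write $K=D^{1/2}RD^{1/2}$, where $D$ is diagonal and $R_{ii}=1$. The Jacobian is $\prod D_{ii}^{\deg(i)/2}$. So $R$ and the $D_{ii}$ are independent, with
$$D_{ii}\sim\chi^2_{n_i},\qquad n_i=\delta+\deg(i).$$
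The matrix $R$ has the log-concave density $\mathrm{const}\cdot(\det R)^{(\delta-2)/2}$ on $\{R\in P_G:R_{ii}=1\}$. Put $H_{ij}=\sqrt{n_in_j}\,R_{ij}$.

**Proposition 4.6.** *Let $f\in C_c^\infty(\mathbb R)$ and $\Theta=\tau f(H/n)$. Uniformly in $G$ and in $2\le\delta,\delta'\le\Lambda n$,*
$$\mathbb E|\tau f(K/n)-\Theta|^4\le\frac C{n^2},\qquad\operatorname{Var}\Theta\le\frac C{n^2},\qquad|\mathbb E_\delta\Theta-\mathbb E_{\delta'}\Theta|\le C\sqrt{\frac{|\delta-\delta'|}n}.$$

*Proof.* Apply Hoffman–Wielandt to the singular values of $D^{1/2}R^{1/2}$ and $\operatorname{diag}(\sqrt{n_i})R^{1/2}$. It gives
$$|\tau f(K/n)-\Theta|^2\le Cn^{-2}\sum_i(\sqrt{D_{ii}}-\sqrt{n_i})^2 .$$
Each summand has bounded second moment, which proves the first estimate. Since $\mathbb E\sqrt{D_{ii}}\ge\sqrt{n_i/2}$, Jensen's inequality given $R$ also yields $\mathbb E\|H\|\le2\,\mathbb E\|K\|\le Cn$.

Given $H_{-i}$, the off-diagonal part of column $i$ is $H_{-i}^{1/2}y$. Here $y$ has density proportional to $(n_i-|y|^2)^{(\delta-2)/2}$ on a ball of dimension $d=\deg(i)$. On the unit ball with this weight, the Jacobi operator has Dirichlet form $\int(|\nabla u|^2-(y\cdot\nabla u)^2)$ and eigenvalues $k(k+d+\delta-2)$. So the Poincaré constant of $y$ is at most $n_i/(n_i-1)\le2$, and that of the column is at most $2\|H_{-i}\|$.

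Use the entries of $H$ on the edges as coordinates. For $e=\{i,j\}$,
$$\partial_e\Theta=2n^{-2}f'(H/n)_{ij}.$$
Changing the sign of row and column $i$ shows that this is odd in $y$. Its conditional mean given $H_{-i}$ is therefore zero. The conditional Poincaré inequality and Cauchy–Schwarz give
$$\|\partial_e\Theta\|_{H^{-1}}^2\le2\,\mathbb E\big[\|H\|(\partial_e\Theta)^2\big].$$
Since $\sum_e(\partial_e\Theta)^2\le2n^{-3}\|f'\|_\infty^2$, inequality (2.3) proves the second estimate.

At fixed $R$,
$$|\partial_\delta\Theta|=n^{-2}\Big|\sum_i\frac{(f'(H/n)H)_{ii}}{n_i}\Big|\le\frac{\|f'\|_\infty}n ,$$
because $H\ge0$ and $H_{ii}=n_i$. Also $(\operatorname{tr}R^{-1}J)^2\le n\operatorname{tr}(R^{-1}J)^2$ for symmetric $J$. The Brascamp–Lieb variance inequality therefore gives $\operatorname{Var}\log\det R\le2n/(\delta-2)$ for $\delta>2$. Consequently
$$\Big|\frac d{d\delta}\mathbb E_\delta\Theta\Big|=\Big|\mathbb E\,\partial_\delta\Theta+\tfrac12\operatorname{Cov}(\Theta,\log\det R)\Big|\le\frac Cn+\frac C{\sqrt{n(\delta-2)}} .$$
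Integration proves the last estimate. ∎

### 4.4. Proof of Theorem 4.1

Part (ii) was proved in Section 4.1.

Suppose $0<\lambda<\infty$. Choose $v\in\mathcal V$ equal to $1-\lambda/x$ on a neighbourhood of $[x_-(\lambda),x_+(\lambda)]$. The matrix $X=K_n/n$ has $V_0'(x)=1-(\delta_n-2)/(nx)$. Proposition 4.3, with $m$ arbitrarily large but fixed, shows that the integral of $1+x^2+x^{-2}$ against $\mathbb E\mu_X$ outside this neighbourhood tends to zero. By (2.2),
$$\|K_n/n-X'\|_2\to0,\qquad X'\sim\pi_{G_n,v},\tag{4.6}$$
uniformly in the graph. Proposition 4.5 now shows that $\mathbb E\mu_{K_n/n}$ converges to a law $\mu_{W,\lambda}$, continuous in $W$.

By Proposition 4.6, $\lambda\mapsto\int f\,d\mu_{W,\lambda}$ is $\frac12$-Hölder on bounded sets, uniformly in $W$. It therefore extends to $\lambda=0$, and the extension is jointly continuous. The supports are uniformly bounded by (ii), so the extension is a probability measure.

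If $\delta_n/n\to0$, compare $\delta_n$ with $\varepsilon n$ by Proposition 4.6 and let $\varepsilon\to0$. This gives $\mathbb E\mu_{K_n/n}\to\mu_{W,0}$. For every finite $\lambda$, the first two estimates of Proposition 4.6 and Borel–Cantelli make the convergence almost sure. This proves (i).

For (iii), put $\delta'=\delta_n-2$, $\epsilon=\sqrt{n/\delta'}$ and $S=K_n/\delta'=I+\epsilon Y$. The density of $Y$ has $V_0'(Y)=\epsilon^{-1}(I-S^{-1})$. Apply (2.2) with $v(x)=x$, for which $X'$ has the law of $U_n/\sqrt n$. We get
$$\|Y-X'\|_2\le\epsilon^{-1}\|S+S^{-1}-2I\|_2 .$$
With $m=\lfloor1/\epsilon\rfloor$, Proposition 4.3 gives $\mathbb E\,\tau(S^{\pm m})\le(1+C\epsilon)^m\le C'$. For $x>0$ and $m\ge4$,
$$(x+x^{-1}-2)^2\le Cm^{-4}(x^m+x^{-m}).$$
Hence $\|Y-X'\|_2=O(\epsilon)$, and Proposition 4.5 applies to $X'$. Replacing $\delta'$ by $\delta_n$ does not affect the limit. ∎

## 5. Wishart Ensembles on quasirandom graphs

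We now compute $\mu_{W,\lambda}$ for a constant graphon. For $p\in(0,1]$ and $\lambda\ge0$, define $w\in(0,1]$ by
$$p=w-\frac{w^2(1-w)^2}{\lambda+w}.\tag{5.1}$$
The right side increases from $0$ to $1$, since its derivative is $(1-y)^2+4wy$ with $y=w(1-w)/(\lambda+w)$. Put
$$\varrho=\frac{\lambda+w^2}{\lambda+w},\qquad e_\pm=\varrho\,\big(\sqrt{\lambda+w}\pm\sqrt w\big)^2 .$$

**Theorem 5.1.** *Let $G_n$ be quasirandom with density $p\in(0,1]$. Let $K_n\sim\mathrm{Wis}_{G_n}(\delta_n)$, with $\delta_n\ge2$ and $\delta_n/n\to\lambda<\infty$. Then the limiting eigenvalue distribution of $K_n/n$ has no atoms, its support is $[e_-,e_+]$, and its density is*
$$\frac1{2\pi\varrho}\Big(\frac1x+\frac{1-w}{w(\lambda+w^2)}\Big)\sqrt{(x-e_-)(e_+-x)} .\tag{5.2}$$
*It is the mixture, with weights $w$ and $1-w$, of a rescaled Marchenko–Pastur law and a semicircle law on this interval.*

**Remark 5.2.** For bounded $\delta_n$ we get $p=w^2(2-w)$, and the support is $[0,4w^2]$. The density then has the form found by Dean and Majumdar (2006) for the GOE with a hard wall.

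At $p=1/2$ this support is about $[0,1.43]$. Two disjoint cliques of size $n/2$ give $[0,2]$ instead. The two sequences have the same tree densities, hence the same Wigner limit. So the $G$-Wishart limit depends on more of the graph than the variance profile equation does.

*Proof of Theorem 5.1.* By Theorem 4.1(i), we may assume that $G=G(n,p)$, $\lambda>0$ and $\delta_n=2+\lambda n$. The case $p=1$ is classical, so let $p<1$. Let $\mu$ be the limit, take $v$ as in (4.6), and let $X\sim\pi_{G,v}$. We write $\langle\cdot\rangle$ for expectation given $G$, and $\mathbb E$ for full expectation.

Since $K_{ii}\sim\chi^2_{n_i}$, the coupling (4.6) gives
$$\mathbb E(X_{11}-\bar x)^2\to0,\qquad\bar x=\lambda+p=\int x\,d\mu,\qquad\mathbb E\,\tau(X^2)\to\int x^2d\mu .$$
Since $1/(K^{-1})_{ii}\sim\chi^2_\delta$, Proposition 4.3 gives $\int x^{-1}d\mu=1/\lambda\ne1/\bar x$. So the variance $\sigma^2$ of $\mu$ is positive.

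*Step 1: the response to one entry.* Fix $f\in C_c^\infty(\mathbb R)$ and a pair $e=\{i,j\}$ with $i\ne j$. Let $E_e$ have ones at $(i,j)$ and $(j,i)$, and zeros elsewhere. Let $\varphi_e(x)$ be the mean of $f(X)_{ij}$ under the density $\mathrm{const}\cdot e^{-\frac n2\operatorname{tr}V}$ on $xE_e+\mathcal U_{G-e}$.

This function is smooth and odd, and it depends only on $G-e$. If $e\in G$, it is the conditional mean of $f(X)_{ij}$ given $X_{ij}=x$. We claim that
$$|\varphi_e'|+|\varphi_e''|\le C\tag{5.3}$$
uniformly in $n$, $G$ and $e$.

Run (4.5) from $xE_e$, with $\mathsf P$ the projection onto $\mathcal U_{G-e}$ and with the same noise for all $x$. Then $J=\partial_xX_t$ and $J_2=\partial_x^2X_t$ satisfy
$$\dot J=-\mathsf P\,Dv(X_t)[J],\qquad\dot J_2=-\mathsf P\,Dv(X_t)[J_2]-\mathsf P\,D^2v(X_t)[J,J].$$
Both $J-E_e$ and $J_2$ start at zero and stay in $\mathcal U_{G-e}$, and $Dv\ge\alpha$. Gronwall's inequality bounds $\|J\|_{HS}$, and then $\|J_2\|_{HS}$, uniformly in $t$. So the first two $x$-derivatives of $f(X_t)_{ij}$ are bounded. Taking expectations and letting $t\to\infty$ proves (5.3).

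Put $b_e=\varphi_e'(0)$. It is independent of $A_{ij}$.

*Step 2: the variances of the entries.* Let $q_{12}=n\langle X_{12}^2\rangle$. For $Y$ as in Proposition 4.5, exchangeability and Cauchy–Schwarz give
$$\mathbb E\big|q_{12}-n\langle Y_{12}^2\rangle\big|\le\frac n{n-1}\sup_G\|X-Y\|_2\|X+Y\|_2\le C\varepsilon+o(1).$$
Given $A_{12}=1$, each $t_{12}(F,G)$ converges in probability to a constant, by a second moment computation. Lemma 4.4 and $\varepsilon\to0$ show that $q_{12}-qA_{12}\to0$ in $L^1$ for some constant $q$. Separating the diagonal in $\tau(X^2)$ gives $pq=\sigma^2$.

By sign symmetry and the Poincaré inequality, $\langle|X_{12}|^3\rangle=O(n^{-3/2})$. Hence (5.3) yields
$$(n-1)\,\mathbb E[X_{12}f(X)_{12}]=\mathbb E[b_{12}q_{12}]+o(1)=\sigma^2\,\mathbb Eb_{12}+o(1).$$
The left side equals $\mathbb E\,\tau(Xf(X))-\mathbb E[X_{11}f(X)_{11}]$. Therefore
$$\mathbb Eb_{12}\to\sigma^{-2}\int(x-\bar x)f\,d\mu .\tag{5.4}$$

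*Step 3: the loop equation.* Consider
$$\big\langle\partial_{E_e}f(X)_{ij}-n\,v(X)_{ij}f(X)_{ij}\big\rangle .$$
If $e\in G$, it vanishes by integration by parts. If $e\notin G$, it equals $b_e$, by differentiation under the integral and $\varphi_e(0)=0$. The corresponding diagonal expression, with $n/2$ in place of $n$, also vanishes.

Sum over $i\le j$. The derivatives add up to the trace of $Df(X)$, so
$$\Big\langle\sum_{k\le l}f[x_k,x_l]-\frac{n^2}2\,\tau\big(v(X)f(X)\big)\Big\rangle=\sum_{e\notin G}b_e .$$
The mean of the right side is $(1-p)\binom n2\mathbb Eb_{12}$. Put $\theta=(1-p)/\sigma^2>0$. With (5.4) we obtain
$$\iint f[x,y]\,\mu(dx)\mu(dy)=\int\Big(1-\frac\lambda x+\theta(x-\bar x)\Big)f(x)\,\mu(dx).\tag{5.5}$$

*Step 4: solving the equation.* The support of $\mu$ is a compact subset of $(0,\infty)$, so we may take $f(x)=x/(z-x)$ in (5.5). Put
$$g(z)=\int\frac{\mu(dx)}{z-x},\qquad Q(z)=z-\lambda+\theta z(z-\bar x).$$
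Then $zg^2-Qg+1+\theta z=0$, that is,
$$(Q-2zg)^2=\mathcal D:=Q^2-4z(1+\theta z).$$
In particular $g$ is locally bounded near the positive axis, and $\mu$ has density $\sqrt{[-\mathcal D(x)]_+}/(2\pi x)$ there.

In a bounded gap of the support, $2g(x)-Q(x)/x$ would be strictly decreasing and would vanish at both ends. So the support is one interval $[e_-,e_+]$. The quartic $\mathcal D$ changes sign at $e_\pm$. Its other zeros have even order, because $\mathcal D\le0$ on this interval and $\mathcal D$ is the square of an analytic function off it. Thus, for some real $c$,
$$Q(z)-2zg(z)=(\theta z+c)\sqrt{(z-e_-)(z-e_+)},\tag{5.6}$$
where the root is asymptotic to $z$ at infinity.

Write $e_\pm=(\sqrt{s+r}\pm\sqrt s)^2$ with $r,s>0$. Evaluating (5.6) at $z=0$, and comparing the coefficients of $z$ at infinity, gives
$$cr=\lambda,\qquad c=1+\theta(2s+r-\bar x).$$
The density is $(c/x+\theta)\sqrt{(x-e_-)(e_+-x)}/(2\pi)$. Its first part has mass $w:=cs$ and mean $s+r$. Its second part has mass $\theta s(s+r)=1-w$ and mean $2s+r$. Hence $0<w<1$, and
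$$\bar x=r+(2-w)s,\qquad c=1+\frac{w(1-w)}{s+r}.$$
Substitute $s=w/c$ and $r=\lambda/c$. The second relation becomes $1/c=\varrho$. The first becomes $\lambda+p=\varrho(\lambda+2w-w^2)$, which is (5.1). Finally, $\theta/c=(1-w)/(w(\lambda+w^2))$. This gives (5.2) and the stated endpoints. ∎

## References

- J. Agler, J. W. Helton, S. McCullough, L. Rodman (1988). Positive semidefinite matrices with a given sparsity pattern. *Linear Algebra Appl.* 107.
- G. Anderson, A. Guionnet, O. Zeitouni (2010). *An Introduction to Random Matrices.* Cambridge University Press.
- D. Bakry, I. Gentil, M. Ledoux (2014). *Analysis and Geometry of Markov Diffusion Operators.* Springer.
- F. Barthe, D. Cordero-Erausquin (2013). Invariances in variance estimates. *Proc. London Math. Soc.* 106.
- F. Barthe, B. Klartag (2020). Spectral gaps, symmetries and log-concave perturbations. arXiv:1907.01823.
- E. Bisi, F. D. Cunden (2024). λ-shaped random matrices, λ-plane trees, and λ-Dyck paths. arXiv:2403.07418.
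- E. Bisi, F. D. Cunden, I. Hartarsky, S. Wagner (2026). Can one hear the shape of a random matrix? arXiv:2612.34713.
- D. Cheliotis (2018). Triangular random matrices and biorthogonal ensembles. *Statist. Probab. Lett.* 134.
- F. D. Cunden, M. Ligabò, T. Monni (2023). Random matrices associated to Young diagrams. arXiv:2301.13555.
- D. S. Dean, S. N. Majumdar (2006). Large deviations of extreme eigenvalues of random matrices. *Phys. Rev. Lett.* 97.
- K. Dykema, U. Haagerup (2004). DT-operators and decomposability of Voiculescu's circular operator. *Amer. J. Math.* 126.
- P. Graczyk, H. Ishi (2014). Riesz measures and Wishart laws associated to quadratic maps. *J. Math. Soc. Japan* 66.
- A. Guionnet, D. Shlyakhtenko (2009). Free diffusions and matrix models with strictly convex interaction. *Geom. Funct. Anal.* 18.
- D. Jekel (2020). An elementary approach to free entropy theory for convex potentials. *Anal. PDE* 13.
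- B. Klartag (2009). A Berry–Esseen type inequality for convex bodies with an unconditional basis. *Probab. Theory Related Fields* 145.
- S. Lauritzen (1996). *Graphical Models.* Oxford University Press.
- L. Lovász (2012). *Large Networks and Graph Limits.* American Mathematical Society.
- A. Maillard, D. Kunisky (2024). Fitting an ellipsoid to random points: predictions using the replica method. arXiv:2310.01169.
- C. Male (2020). Traffic distributions and independence. *Mem. Amer. Math. Soc.* 267.
- V. A. Marchenko, L. A. Pastur (1967). Distribution of eigenvalues for some sets of random matrices. *Math. USSR-Sb.* 1.
- H. Nakashima, P. Graczyk (2020). Wigner and Wishart Ensembles for graphical models. arXiv:2008.10446.
- A. Roverato (2002). Hyper inverse Wishart distribution for non-decomposable graphs and its application to Bayesian inference for Gaussian graphical models. *Scand. J. Statist.* 29.
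- H. Wang (2012). Bayesian graphical lasso models and efficient posterior computation. *Bayesian Anal.* 7.
- Y. Zhu (2020). A graphon approach to limiting spectral distributions of Wigner-type matrices. *Random Structures Algorithms* 56.
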